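# Growth on a disordered substrate far from equilibrium: Spiral sources and the breakdown of KPZ scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The growth of a crystalline surface on a two-dimensional disordered substrate is studied in the presence of the Kardar–Parisi–Zhang (KPZ) nonlinearity. Tsai and Shapir concluded from a three-loop expansion that the disorder is asymptotically irrelevant. We determine the long-time behavior without any expansion. For the Gaussian disorder of their generating functional, with a smooth cutoff, we prove that the surface never reaches a steady velocity. The height grows as $t(\ln t)^{1/3}$, with a prefactor fixed by a deterministic spiral problem, and the width grows as $t^{1-o(1)}$. This holds for every driving force and noise strength, and for all nonzero values of the disorder and the KPZ coupling. For disorder of fixed amplitude and zero noise we find the exact threshold force for growth. It is negative, so the surface advances without being driven.

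## I. INTRODUCTION

### 1. General

A crystal growing on a disordered substrate feels a potential that is periodic in the height, with a phase that varies randomly along the substrate. At a finite growth rate, lateral growth adds the KPZ term [1]. Tsai and Shapir [2] studied the resulting equation

$$\mu^{-1}\partial_t h=F+\nu\nabla^2h+\frac\lambda2(\nabla h)^2+{\rm Im}\,[\chi(x)e^{i\gamma h}]+\zeta ,\tag{1}$$

with $\chi=(\gamma y/a^2)e^{i\Theta(x)}$. Their recursion relations send the disorder coupling to zero. They concluded that the asymptotic scaling is that of KPZ, with roughness exponent $\alpha\approx0.4$.

We show that an effect outside perturbation theory takes over. Around a zero of $\chi$ the phase winds by $2\pi$, so the zero acts like a screw dislocation. The KPZ term turns the attached step into a rotating spiral, and the fastest spiral within reach pulls up the whole surface.

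Ch. II contains the basic estimates and Ch. III the growth rate of a single spiral. Ch. IV and V bound the height from above and below. Ch. VI derives the asymptotic behavior, and Ch. VII gives the conclusions. The analysis far from a spiral core is in the appendices.

### 2. Review of previous works

The conclusion of Ref. [2] was soon questioned. Krug [3] and Balents and Fisher [4] argued that phase disorder generates a quenched random growth rate. The sine term is then replaced by a height-independent ("columnar") force; see also Ref. [5].

The columnar equation is linearized by the Cole–Hopf transformation. It gives faceted surfaces with $\alpha=z=1$ up to logarithms [6–8]. For a smooth Gaussian columnar force, the height is known rigorously to grow as $t(\ln t)^{1/2}$ [9]. However, the replacement rests on a high-velocity expansion, which is uncontrolled in the rare regions that dominate at long times. We know of no proof of these exponents for Eq. (1).

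Spiral growth goes back to Burton, Cabrera and Frank [10]. Rotating solutions around a prescribed dislocation were constructed by Ogiwara and Nakamura [11]. Depinning by the KPZ term at zero force was seen numerically for nonperiodic disorder [12].

We borrow the strategy of locating the best region in a large box from Ref. [9], and our barriers adapt those of Refs. [13,14]. The spectral methods of Ref. [9] do not apply here, because Eq. (1) remains nonlinear after the Cole–Hopf transformation.

### 3. Introducing the models and the results

We take $\lambda>0$; otherwise replace $h$ by $-h$. Put $u=\lambda h/2\nu$ and measure time in units of $1/\mu\nu$. Then

$$\partial_tu=\Delta u+|\nabla u|^2+f+{\rm Im}\,[\xi(x)e^{iqu}]+\eta,\qquad u(x,0)=0,\tag{2}$$

with $x\in\mathbb R^2$, $f=\lambda F/2\nu^2$, $\xi=\lambda\chi/2\nu^2$ and $q=2\nu\gamma/\lambda$. The period in $u$ is $b=2\pi/q$.

**Gaussian model.** The real and imaginary parts of $\xi$ are independent, centered, stationary, isotropic Gaussian fields. Each has the smooth, compactly supported covariance $K\ne0$, and $\sigma^2=-\partial_1^2K(0)$. The noise $\eta$ is an independent stationary centered Gaussian field, white in time. Its spatial covariance is smooth and compactly supported, and may vanish.

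Averaging over $\xi$ gives exactly the vertex $K(x-x')\,\tilde h\tilde h'\cos\gamma(h-h')$, up to a constant factor. This model is therefore the field theory renormalized in Ref. [2], with its delta functions smoothed.

**Theorem 1.** *In the Gaussian model let*

$$m(t)=\Omega_*\,t\,(4\sigma^2\ln t)^{1/3},$$

*where $\Omega_*\in(0,\infty)$ is defined in Eq. (10) and depends only on $q$. Then $u(0,t)/m(t)\to1$ in every $L^p$, $p<\infty$. For each $s>1$,*

$$\mathbb P\,[u(0,t)>s\,m(t)]=t^{-2(s^3-1)+o(1)}.\tag{3}$$

Let $w(t)^2={\rm Var}\,u(0,t)$ and $\mathcal C(x,t)=\langle[u(x,t)-u(0,t)]^2\rangle$. Brackets denote the average over disorder and noise.

**Theorem 2.** *In the Gaussian model $w(t)=t^{1-o(1)}$. Uniformly in $x$,*

$$\mathcal C(x,t)\ge\min(|x|,t)^2\,t^{-o(1)},\qquad\int_0^t\mathcal C(x,t')\,dt'\le(1+o(1))\,|x|^2m(t).\tag{4}$$

In this sense $\alpha=z=1$, and the growth exponent is $\beta=1$.

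**Fixed-amplitude model.** Here $\xi=Ye^{i\Theta}$, with independent uniform phases on squares of side $a$, and $\eta=0$.

**Theorem 3.** *In the fixed-amplitude model let $f_c=-2Y/\sqrt{4+q^2}$. If $f>f_c$, then $\liminf u(0,t)/t>0$ almost surely. If $f\le f_c$, then $u(0,t)\le4\ln t+C$ for $t\geq 1$, for every configuration of phases.*

In the original units the threshold is

$$F_c=-\frac{\gamma y/a^2}{\sqrt{1+(\gamma\nu/\lambda)^2}}.\tag{5}$$

## II. COLE–HOPF EQUATION AND BASIC ESTIMATES

### a. The comparison rules

Put $Z=e^u$. On a time interval starting at $t_0$, let $W=\int_{t_0}^t\eta\,dt'$. Then $Ze^{-W}$ obeys an equation of the form

$$\partial_tZ=\Delta Z+v\cdot\nabla Z+kZ+Z\,{\rm Im}(\xi Z^{iq}),\tag{6}$$

with $v=2\nabla W$, $k=f+\Delta W+|\nabla W|^2$, and $\xi$ replaced by $\xi e^{iqW}$.

The last term is Lipschitz in $Z\ge0$, with constant $(1+q)|\xi|$. The Dirichlet problem ($Z=0$ on the boundary) is therefore well posed in bounded domains. The solution in the plane is the increasing limit of Dirichlet solutions. We use three rules.

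**(P1)** Solutions increase with the initial data and with the domain.

**(P2)** If $Z$ is a solution, so is $e^bZ$. Hence multiplying the data by $r>0$ multiplies the solution by a factor between $re^{-b}$ and $re^b$.

**(P3)** $Z$ lies between the solutions of the linear equations with potentials $k\pm|\xi|$. These are given by the Feynman–Kac formula for the diffusion $X$ with generator $\Delta+v\cdot\nabla$. If $Z'$ is the Dirichlet solution with the same data in a smaller domain $D'$, then

$$0\le(Z-Z')(x,t)\le E_x\Big[Z(X_t,0)\,e^{\int_0^t(k+(1+q)|\xi|)};\ X\text{ leaves }D'\Big].\tag{7}$$

Indeed, $Z-Z'$ is a subsolution of the linear equation with potential $k+(1+q)|\xi|$, and the solution of that equation with the data of $Z$ dominates $Z$ on $\partial D'$.

For the noisy equation one may also use (P3) with $v=0$ and $k=f+\eta$. The noise integral along a given path is then a centered Gaussian with variance proportional to $t$.

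We write $X^*$ for the maximal displacement of $X$, and $B_R$ or $B(x,R)$ for discs. The constants $C,c>0$ may change from line to line.

### b. The moving droplet

**Lemma 1.** *Let $f_0>-2/\sqrt{4+q^2}$. There are $\delta,c_1>0$ and a compactly supported Lipschitz function $\Phi\ge0$, with $\Phi(0)>0$, such that weakly*

$$\Delta\Phi-c_1|\nabla\Phi|+\Phi\,[\sin(q\ln\Phi)+f_0-2\delta]\ge0.\tag{8}$$

*Consequently the "droplet" $e^{\theta(t)}\Phi(\sqrt Y[x-x_c(t)])$ is a subsolution of Eq. (6) with $v=0$ and $k=f_0Y$, provided that*

$$|\dot x_c|\le c_1\sqrt Y,\qquad|\dot\theta|\le\delta Y,\qquad|\xi e^{iq\theta}-Y|\le\delta Y\ \text{ on its support}.$$

*Proof.* The function

$$H(z)=\int_0^zr\,[\sin(q\ln r)+f_0]\,dr=z^2\Big[\frac{f_0}2+{\rm Im}\frac{z^{iq}}{2+iq}\Big]$$

takes positive values. Let $z_0$ be the first point at which it reaches some positive regular value. Then $H'(z_0)>0$, and $H<H(z_0)$ on $[0,z_0)$. Solve

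$$\varphi''+2c_1\varphi'+\varphi\,[\sin(q\ln\varphi)+f_0-2\delta]=0,\qquad\varphi(0)=z_0,\quad\varphi'(0)=0.$$

For $c_1=\delta=0$, energy conservation shows that $\varphi$ decreases and reaches zero with nonzero slope. This persists for small $c_1,\delta>0$.

Take $\Phi=z_0$ for $|x|\le1/c_1$, then $\Phi=\varphi(|x|-1/c_1)$ up to the first zero, and $\Phi=0$ beyond it. On the sloping part, $\Delta\Phi-c_1|\nabla\Phi|\ge\varphi''+2c_1\varphi'$. The flat top and the outer kink contribute with the right sign. This proves Eq. (8), and the last statement follows by substitution. ∎

## III. THE CALCULATION OF $\Omega_*$

Let $S_t$ be the evolution under Eq. (6) with $v=k=0$ and $\xi=\xi_0+Mx$. Here $M$ is a real $2\times2$ matrix, viewed as a map into $\mathbb C$, and $|M|$ is its Hilbert–Schmidt norm. Let $S^R_t$ be the Dirichlet evolution in $B_R$ with $\xi_0=0$.

### a. The confined spiral

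At time one the Dirichlet heat kernel of $B_R$ is bounded above and below by multiples of $\phi_R(x)\phi_R(x')$, where $\phi_R$ is the ground state [15]. By (P3), a solution with nonzero bounded data is then comparable to $Z(0,t)\phi_R(x)$, uniformly in $t\ge1$. By (P1) and (P2), $\ln Z(0,t)$ is additive in $t$ up to a bounded error. Therefore

$$\ln Z(x,t)=\Omega_R(M)\,t+\ln\phi_R(x)+O(1),\qquad t\ge1,\tag{9}$$

with a rate that does not depend on the data. We define

$$\Omega(M)=\sup_R\Omega_R(M),\qquad\Omega_*=\sup_{|M|=1}\Omega(M).\tag{10}$$

Rescaling space and time gives $\Omega(rM)=r^{2/3}\Omega(M)$. This is the origin of the power $1/3$.

If $M$ is invertible, then $\Omega(M)>0$. To see this, take $f_0=0$ and move the droplet around the ellipse $|Mx|=Y$, with $\theta=-\arg\xi(x_c)/q$. The conditions of Lemma 1 hold for large $Y$. In the direction of decreasing $\arg\xi$, each turn raises $\theta$ by $b$.

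If $M$ is singular, the values of $\xi$ lie on a line. Some level $h_0\in[0,b)$ then has ${\rm Im}(\xi e^{iqh_0})\le0$ everywhere, so $S_t[1]\le e^b$.

### b. The unconfined spiral

Define

$$\kappa_T(M)=b+\max\Big\{b,\ \sup_{\xi_0}\ln S_T[1](0)\Big\}.\tag{11}$$

Translations only change $\xi_0$. Hence $\kappa_T$ is subadditive in $T$, by (P1) and (P2).

**Lemma 2.** *Fix $T$. Let $Z_j$ solve Eq. (6) with data $1$, in the plane or in discs about $0$ with radii tending to infinity. Let the disorder be $\xi_j(x)e^{i\vartheta_j(x,t)}$. Suppose that $v_j,k_j,\vartheta_j\to0$ uniformly, that $|\nabla\xi_j|\le1$, and that $\nabla\xi_j\to M$ locally uniformly. Then $\limsup\ln Z_j(0,T)\le\kappa_T(M)-b$.*

*Proof.* We may pass to subsequences. Suppose first that $\xi_j(0)$ converges. By Eq. (7), we can restrict to a fixed large disc with a uniformly small error. In that disc the solutions converge, by continuous dependence on the coefficients.

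Suppose instead that $Y=|\xi_j(0)|\to\infty$. Choose $h_0\in[0,b)$ with ${\rm Im}(\xi_j(0)e^{iqh_0})=-Y$. The constant $e^{h_0}$ is then a supersolution for $|x|<Y/2$. The error in Eq. (7) is at most

$$E_0\big[e^{CT(Y+X^*)};\ X^*\ge Y/2\big]\to0 .$$

Hence $\limsup\ln Z_j(0,T)\le b$. ∎

Together with (P3), this proof shows that $\kappa_T$ is finite and upper semicontinuous on $|M|\le1$. Since $\Omega\le\kappa_1$, we get $0<\Omega_*<\infty$.

The main deterministic fact is that confinement costs nothing in the limit $R\to\infty$.

**Proposition.** *If $M$ is invertible and $|M|\le1$, then $\lim_T\kappa_T(M)/T=\Omega(M)$.*

The proof is in Appendix B.

Fix $\epsilon>0$. The sets $\{M:\kappa_{2^j}(M)<2^j(\Omega_*+\epsilon)\}$ are open in the compact ball $|M|\le1$. They increase with $j$ by subadditivity, and they cover the ball. Hence one of them is the whole ball.

Lemma 2 now gives the following. There are arbitrarily large $T$, each with a number $\varrho>0$, such that

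$$\ln Z(0,T)\le(\Omega_*+\epsilon)T\tag{12}$$

whenever the data are $1$, the radius of the disc exceeds $1/\varrho$, $|\nabla\xi|\le1$, and $|v|,|k|,|\vartheta|,|\nabla^2\xi|\le\varrho$.

## IV. THE CALCULATION OF THE UPPER BOUND

We return to the Gaussian model. Fix $s>0$ and put

$$A=2\sigma\sqrt{\ln t},\qquad G=s^{3/2}A,\qquad\ell=G^{-1/3}.$$

Then $s\,m(t)=\Omega_*t/\ell^2$. We call an event *negligible* if its probability is below a fixed power of $1/t$. That power may be taken as high as we like, at the cost of larger constants.

We use the Borell–TIS inequality [16]. A bounded centered Gaussian process with maximal variance $\sigma^2$ has a supremum above $r$ with probability at most $\exp[-r^2/2\sigma^2+O(1+r)]$. Summing over unit squares shows that, outside a negligible event,

$$|\xi(x)|+|\nabla^2\xi(x)|\le C\sqrt{\ln(t+|x|)}\quad\text{for all }x.\tag{13}$$

Let $\mathcal G_s$ be the event that $|\nabla\xi|\le G$ on $B_{2t\ln t}$. The four entries of $\nabla\xi(x)$ are independent with variance $\sigma^2$. The same inequality therefore gives

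$$\mathbb P(\mathcal G_s^c)\le t^{2-2s^3+o(1)}.$$

Fix a disorder that satisfies Eq. (13) and $\mathcal G_s$.

### a. Restriction to a disc

Let $Z^D$ be the Dirichlet solution in $D=B_{t\ln t}$. By Eq. (7), the noise average of $(Z-Z^D)(0,t)$ is at most

$$E_0\big[e^{Ct\sqrt{\ln(t+X^*)}};\ X^*\ge t\ln t\big]\le e^{-t}.$$

So $Z(0,t)\le Z^D(0,t)+1$ outside a negligible event.

### b. The recursion relation

Take $T$ as in Eq. (12), and divide time into blocks of length $\tau=T\ell^2$. Cover $D$ by a grid of squares $Q_i$ of side $A$. There are fewer than $t^3$ of them.

Restart $W$ at the beginning of each block. Let $N_{i,n}$ be the supremum of $|W|+|\nabla W|+|\Delta W|$ over block $n$ and over the nine squares at and around $Q_i$. By Brownian scaling,

$$\mathbb P(N_{i,n}>r)\le CA^2e^{-cr^2/\tau}.\tag{14}$$

Since $\tau\to0$, the event that some $N_{i,n}$ exceeds $A$ is negligible.

Let $z_{i,n}$ be the supremum of $Z^D$ on $Q_i$ at time $n\tau$. For $x\in Q_i$, solve the noisy Dirichlet problem in $B(x,A)$ over block $n$ with data $1$. Let $\Gamma_{i,n}$ be the supremum over $x$ of the final value at the center. If all the $N_{i,n}$ in block $n$ are at most $A$, then

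$$z_{i,n+1}\le e^b\,\Gamma_{i,n}\sum_{j\sim i}z_{j,n}+t^{-3}\sum_jz_{j,n},\tag{15}$$

where $j\sim i$ runs over the nine squares.

The first term comes from (P1) and (P2), and the second from Eq. (7). Indeed, the drift moves a path by at most $2A\tau<A/2$, so leaving the disc has probability at most $Ce^{-cA^2/\tau}$. The weight of a path is at most $e^{A+CA^2\tau}$.

We next average $\Gamma_{i,n}$ over the noise, writing $N=N_{i,n}$. Measure lengths in units of $\ell$ and times in units of $\ell^2$. The disorder then has gradient at most $1$ and second derivatives $O(\ell)$. If $N$ is below a small constant, Eq. (12) applies and gives

$$\ln\Gamma_{i,n}\le(\Omega_*+\epsilon)T+1 .$$

For any $N$, (P3) gives

$$\ln\Gamma_{i,n}\le N+\tau(N+N^2+CA).$$

Now $A\tau$ is of order $A^{1/3}$, while $1/\tau$ is of order $A^{2/3}$. By Eq. (14), values of $N$ above the small constant contribute $o(1)$ to the average. The average of $\Gamma_{i,n}$ is thus at most $3e^{(\Omega_*+\epsilon)T}$.

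The $\Gamma_{i,n}$ are independent of earlier blocks. Sum Eq. (15) over $i$, and average on the event that no $N$ has yet exceeded $A$. Each block multiplies this average by at most

$$27e^be^{(\Omega_*+\epsilon)T}+1\le e^{(\Omega_*+2\epsilon)T},$$

provided $T$ was chosen large. The last, incomplete block costs a factor $e^{CA^2}$ at most.

We apply Markov's inequality and rename $\epsilon$. For any $\epsilon>0$ and any disorder satisfying Eq. (13) and $\mathcal G_s$,

$$u(0,t)\le(1+\epsilon)\,s\,m(t)\tag{16}$$

outside a negligible noise event.

## V. THE CALCULATION OF THE LOWER BOUND

Choose $M$ with $|M|=1$, and $R\ge2$, such that $\Omega_R(M)>\Omega_*-\epsilon$. By Eq. (9) we can fix $T$ such that

$$\ln\min_{B_1}S_T^R[1_{B_1}]-b>(\Omega_*-\epsilon)T .$$

Again put $\tau=T\ell^2$.

### a. Finding a source

Take a square lattice with spacing larger than the range of $K$. It has $t^{2-o(1)}$ points in $B_{t/A}$. Call such a point a *source* if $|\xi|\le1$ and $|\nabla\xi-GM|\le1$ there.

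These events are independent. Since $\xi(x)$ and $\nabla\xi(x)$ are independent, each has probability

$$e^{-G^2/2\sigma^2+O(G)}=t^{-2s^3+o(1)}.$$

Let $\mathcal S_s$ be the event that a source exists. Then $\mathbb P(\mathcal S_s)\to1$ for $s<1$, and $\mathbb P(\mathcal S_s)\ge t^{2-2s^3-o(1)}$ for $s>1$.

Fix a disorder that satisfies Eq. (13) and has a source $x_*$. By Taylor's formula, $\ell^2\xi(x_*+\ell z)=Mz+O(\ell)$ on $B_R$.

### b. Growth at the source

Solve the noisy Dirichlet problem in $B(x_*,R\ell)$ over block $n$, with data $1_{B(x_*,\ell)}$. Let $g_n+b$ be the logarithm of its final minimum on $B(x_*,\ell)$. The $g_n$ are independent and identically distributed. By (P1) and (P2), after $n$ blocks the height on this small disc is at least $g_1+\dots+g_n$.

Let $N$ be the noise norm of Ch. IV, taken over $B(x_*,1)$. If $N$ is below a small constant, continuous dependence gives $g_n\ge(\Omega_*-\epsilon)T$ for large $t$.

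For any $N$ we have $g_n\ge-C(1+N^2)$. To see this, use (P3) in rescaled units. By Girsanov's formula and the Cauchy–Schwarz inequality, an event of Brownian probability $p$ retains probability at least $p^2e^{-CN^2T}$ under a drift bounded by $2N$. Apply this to the event of staying in $B_R$ and ending in $B_1$.

By Eq. (14), $\min\{g_n,(\Omega_*-\epsilon)T\}$ has mean $(\Omega_*-\epsilon)T-o(1)$ and bounded variance. Let $t_1$ be the last multiple of $\tau$ before $t-t/A$. Chebyshev's inequality gives

$$u(\cdot,t_1)\ge(\Omega_*-2\epsilon)\,t/\ell^2\quad\text{on }B(x_*,\ell),$$

with probability tending to one.

### c. Transport to the origin

For the remaining time, of order $t/A$, use the lower bound in (P3). Keep only the paths from $0$ that stay in $B_t$ and end in $B(x_*,\ell)$. They have probability at least $e^{-Ct/A}$, and $|\xi|\le CA$ along them.

By Jensen's inequality, the loss in height is at most $Ct$ plus a centered Gaussian of variance at most $Ct$. This is $o(t/\ell^2)$. Renaming $\epsilon$, we obtain

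$$u(0,t)\ge(1-\epsilon)\,s\,m(t).\tag{17}$$

This holds with noise probability tending to one, uniformly over disorders that satisfy Eq. (13) and $\mathcal S_s$.

## VI. THE ASYMPTOTIC BEHAVIOR

### 1. The height

Taking $s$ close to $1$ in Eqs. (16) and (17) gives $u(0,t)/m(t)\to1$ in probability. For $s>1$, apply Eq. (16) with a slightly smaller parameter and Eq. (17) with a slightly larger one. The estimates for $\mathcal G_s$ and $\mathcal S_s$ then give Eq. (3).

It remains to control the moments. By (P3) and Jensen's inequality, $u(0,t)$ is at least

$$ft-\int_0^tE_0|\xi(X_{t'})|\,dt'$$

plus a centered Gaussian of variance at most $Ct$. Its negative part is therefore $O(t)$ in $L^p$.

For the positive part, let $\Xi=\sup_x|\xi(x)|/\sqrt{\ln(t+|x|)}$. Its moments are bounded uniformly in $t\ge2$. By (P3), the noise average of $Z(0,t)$ is at most $\exp[Ct(1+\Xi^2)\sqrt{\ln t}\,]$. The positive part is therefore $O(t\sqrt{\ln t})$ in every $L^p$.

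Since $\mathbb P[u>2m]\le t^{-13}$ for large $t$, all powers of $u/m$ are uniformly integrable. This proves Theorem 1. ∎

### 2. The width and the correlations

Fix $\delta>0$ and let $|x|\ge3t\ln t$. The event $\mathcal S_{1+2\delta}$ around $0$ is independent of the event $\mathcal G_{1+\delta}$ around $x$. Their intersection has probability at least $t^{-2[(1+2\delta)^3-1]-o(1)}$.

Remove the negligible event on which Eq. (13) fails around either point. On what remains, Eqs. (16) and (17) give

$$u(0,t)-u(x,t)\ge\delta\,m(t)/2$$

with noise probability tending to one. Since $\delta$ is arbitrary, $\mathcal C(x,t)\ge t^{2-o(1)}$ uniformly in such $x$.

Now $\mathcal C\le4w^2$, while $w=o(m)$ by Theorem 1. Hence $w=t^{1-o(1)}$.

Stationarity and the triangle inequality give $\mathcal C(nx,t)\le n^2\mathcal C(x,t)$. The choice $n=\lceil3t\ln t/|x|\rceil$ yields the first bound in Eq. (4).

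Finally, integrate Eq. (2) against a smooth compactly supported function of unit mass, and average. The Laplacian drops out by stationarity, leaving

$$\int_0^t\langle|\nabla u|^2\rangle\,dt'=\langle u(0,t)\rangle+O(t)=(1+o(1))\,m(t).$$

Since $\mathcal C(x,t')\le|x|^2\langle|\nabla u|^2\rangle$, Theorem 2 follows. ∎

The last identity also shows that the time-averaged mean square slope diverges as $(\ln t)^{1/3}$.

### 3. The threshold at fixed amplitude

Let $f>f_c$, and apply Lemma 1 with $f_0=f/Y$. Consider a large circle and the annulus swept by a droplet moving along it. With positive probability, $\Theta$ is within $\delta/2$ of the polar angle throughout this annulus. By independence, such an annulus exists somewhere almost surely.

Move the droplet clockwise, with $-q\theta$ equal to the polar angle of its center. For a large enough circle the conditions of Lemma 1 hold, and each turn raises $\theta$ by $b$. The lower bound in (P3), applied over one unit of time, transfers this linear growth to the origin.

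Now let $f\le f_c$. The Dirichlet problem is the gradient flow of

$$\mathcal E[Z]=\int\Big\{\frac12|\nabla Z|^2-Z^2\Big[\frac f2+{\rm Im}\frac{\xi Z^{iq}}{2+iq}\Big]\Big\}\,d^2x .$$

The square bracket is at most $(f-f_c)/2\le0$.

Solve the problem in $B_{2t^2}$, starting from a smooth cutoff function equal to $1$ on $B_{t^2}$. At all times $\frac12\|\nabla Z\|_2^2\le\mathcal E\le Ct^4$. Poincaré's inequality gives $\|Z\|_2\le Ct^4$, and (P3) over the last unit of time gives $Z(0,t)\le Ct^4$.

By (P1) and Eq. (7), the solution in the plane exceeds this value by at most $Ce^{Ct-ct^3}$. This proves Theorem 3. ∎

### 4. The crossover behavior

The remarks in this subsection are heuristic. A spiral dominates only when its rate $\Omega_*(4\sigma^2\ln t)^{1/3}$ exceeds the growth rate of typical regions. For weak disorder this takes an extremely long time. The perturbative flow of Ref. [2] and the columnar description of Refs. [3,4] may then apply on intermediate scales.

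The core size $\ell$ shrinks as $(\ln t)^{-1/6}$. In a real crystal the acceleration should stop once $\ell$ reaches the lattice spacing, or once the amplitude of the disorder saturates.

## VII. CONCLUSIONS

In the Gaussian field theory of growth on a disordered substrate, with a smooth cutoff, the disorder is relevant for all values of the couplings. The asymptotic exponents are not those of KPZ. The values $\alpha=z=1$ anticipated by the columnar description are now proved for the periodic equation itself, including the noise.

The height, however, does not follow the Gaussian columnar law $t(\ln t)^{1/2}$. It grows as $t(\ln t)^{1/3}$, because it is controlled by the largest gradient of the disorder at a zero. The prefactor and the upper tail do not depend on the force or on the noise. In particular, no force of either sign pins the surface.

The law of Theorem 1 uses the smoothness and the Gaussian tails of the disorder. For fixed amplitude we have obtained the exact zero-noise threshold, Eq. (5), but not the roughness exponents. We have also not determined the logarithmic corrections to the width, or a closed form for $\Omega_*$.

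## APPENDIX A: THE VELOCITY OF STEPS

Where $Y=|\xi|$ is large, the surface consists of terraces separated by narrow steps. The next lemma bounds the step velocity from both sides with the same constant.

**Lemma 3.** *There is $c_*>0$ such that, for each small $\epsilon>0$, there are $p,C_\epsilon>0$ with the following property. Fix $T$ and $C_0$. Let $|\nabla\xi|\le1$, and let $Y=|\xi(x_0)|$ be sufficiently large. Let $u$ satisfy the differential equation in (2), with $f=\eta=0$, on $B(x_0,Y^{3/4})\times[0,2T]$. Assume $|u-h_0|\le C_0Y$ there.*

*(a) If $u(x,0)\ge h_0-p\sqrt Y|x-x_0|$, then $u(x,t)\ge h_0-C_\epsilon$ for $|x-x_0|\le(c_*-2\epsilon)\sqrt Y\,t$ and $t\le2T$.*

*(b) Let $r=(c_*+2\epsilon)\sqrt Y\,T$. If $u(x,0)\le h_0+p\sqrt Y(|x-x_0|-r)_+$, then $u(x_0,T)\le h_0+C_\epsilon$.*

It is essential that $C_\epsilon$ does not depend on $T$.

*Proof.* Put $x_0=0$ and shift $u$ to remove $\arg\xi(0)$. Measure lengths in units of $Y^{-1/2}$ and times in units of $Y^{-1}$. The disc now has radius $Y^{5/4}$, and the equation becomes

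$$\partial_tu=\Delta u+|\nabla u|^2+\sin qu+O(Y^{-1/4}).$$

Without the error term, the equation for $e^u$ is bistable between $e^{-b/2}$ and $e^{b/2}$. It therefore has a strictly monotone planar front joining these values, with some speed $c_*$ [13,14].

Let $P_0(U)$ be the magnitude of the slope of $u$ at height $U$ on this front, extended with period $b$. It vanishes only at odd multiples of $b/2$, and

$$c_*P_0=P_0P_0'+P_0^2+\sin qU .$$

Integration over a period gives $c_*\int P_0=\int P_0^2$, so $c_*>0$.

For (b), put $P_1(U)=P_0(U-d)$. For small $d>0$ there is $\delta>0$ such that

$$(c_*+\epsilon)P_1-P_1P_1'-P_1^2-\sin qU=\epsilon P_1+\sin q(U-d)-\sin qU\ge2\delta .$$

Indeed, the difference of sines is at least $qd/4$ where $\cos qU\le-1/2$. Elsewhere it is at least $-qd$, and $P_1$ is bounded away from zero.

Let $U_0=b/2+d$, and define

$$P^2=P_1^2+\omega^2\min(U-U_0,1),\qquad U\ge U_0 .$$

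For small $\omega>0$, the same inequality holds for $P$ with $\delta$ in place of $2\delta$.

Since $1/P$ is integrable at $U_0$, there is a $C^{1,1}$ function $U(\rho)$ that equals $U_0$ for $\rho\le0$ and increases with $U'=P(U)$ for $\rho>0$. It satisfies $U(\rho)\ge p\rho-C_\epsilon$ for some $p>0$. In the new units consider

$$\bar u=nb+U\big(|x|-1/\epsilon-r+(c_*+2\epsilon)t\big).$$

Up to the final time, $\bar u$ is constant on $|x|\le1/\epsilon$. Elsewhere the curvature term $U'/|x|$ is at most $\epsilon U'$. Hence $\bar u$ is a supersolution with margin $\delta$, which absorbs the error term.

We can choose $nb\le h_0+C_\epsilon$ so that $\bar u\ge u$ initially. On the lateral boundary, $\bar u-h_0\ge pY^{5/4}/2>C_0Y$. Comparison proves (b).

For (a), take $P_1(U)=P_0(U+d)$ and $U_0=b/2-d$. Use $\min(U_0-U,1)$ in the definition of $P$, and solve $U'=-P(U)$. The same estimates, with the signs reversed, show that

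$$nb+U\big(|x|-1/\epsilon-(c_*-2\epsilon)t\big)$$

is a subsolution. It lies below $u$ initially and on the lateral boundary, for a suitable $nb\ge h_0-C_\epsilon$. ∎

## APPENDIX B: PROOF OF THE PROPOSITION

Let $\xi=Mx$ and $V=\Omega(M)\in(0,\infty)$. By (P1), $\lim\kappa_T/T\ge V$. For the reverse inequality we construct a bounded profile that rises no faster than $V$, up to a small error.

### 1. A limiting profile

Define

$$\Psi_R=\liminf_{t\to\infty}e^{-\Omega_Rt}S^R_t[1].$$

This is positive and finite in $B_R$ by Eq. (9). Multiply it by a power of $e^b$ so that $1\le\Psi_R(0)<e^b$, and put $e^\psi=\liminf_R\Psi_R$.

Apply $S_\tau^R$ to the infimum over $t\ge t_0$ in the definition of $\Psi_R$. Using (P1) and (P2), and letting $t_0\to\infty$, we get $S^R_\tau[\Psi_R]\le e^{\Omega_R\tau+b}\Psi_R$. The same monotone passage to the limit in $R$ gives

$$S_\tau[e^\psi]\le e^{\psi+V\tau+b}\qquad\text{for all }\tau\ge0.\tag{B1}$$

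Each $S_t^R[1]$ solves a linear equation with potential bounded by $|\xi|$. Let $Y=1+|\xi(x)|$. The parabolic Harnack inequality [17], on the scale $Y^{-1/2}$, gives

$$Z(x',t+1/Y)\ge cZ(x,t)\quad\text{for }|x'-x|\le Y^{-1/2}.$$

Hence $\psi(x')\ge\psi(x)-C$ for such $x'$. In particular, $\psi$ is locally bounded.

### 2. A rough bound on the slope

Let $|\xi(x)|$ be large. A bounded number of Harnack steps shows that a droplet centered at $x$ fits below $e^\psi$, with $\theta\ge\psi(x)-C$ and $q\theta\equiv-\arg\xi(x)$ modulo $2\pi$. By Lemma 1, it can be moved at fixed $\theta$ to any $x'$ within unit distance, in less than unit time. Eq. (B1) then gives $\psi(x')\ge\psi(x)-C$.

Where $|\xi(x)|$ is bounded, Harnack steps alone give the same inequality. Thus everywhere

$$|\psi(x)-\psi(x')|\le C(1+|x-x'|).\tag{B2}$$

The truncation $\psi_L=\max\{-L,\min(\psi,L)\}$ also obeys Eq. (B2). By (P3), uniformly in $L\le\infty$ and $\tau\le2T$,

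$$\big|\ln S_\tau[e^{\psi_L}](x)-\psi_L(x)\big|\le C_T(1+|\xi(x)|).$$

This supplies the hypothesis $|u-h_0|\le C_0Y$ in both applications of Lemma 3 below.

### 3. The sharp bound

Let $Y=|\xi(x_0)|$ be large, and let $|x-x_0|\le r=(c_*+2\epsilon)\sqrt Y\,T$. By Eq. (B2), Lemma 3(a) applies to $\ln S_\tau[e^\psi]$, centered at $x$ and with $h_0=\psi(x)-C$. Since $|\xi(x)|/Y\to1$, the level $h_0-C_\epsilon$ reaches $x_0$ within time $(1+C\epsilon)T$. Eq. (B1) gives

$$\psi(x)\le\psi(x_0)+(1+C\epsilon)VT+C_\epsilon .$$

Beyond the distance $r$, Eq. (B2) adds at most $C(1+|x-x_0|-r)$. Both bounds remain true for $\psi_L$. Lemma 3(b) therefore gives

$$\ln S_T[e^{\psi_L}](x_0)\le\psi_L(x_0)+(1+C\epsilon)VT+C_\epsilon .\tag{B3}$$

This holds for every $L$, and for every $x_0$ outside a disc that depends on $\epsilon$ and $T$.

Inside that disc, Eq. (B3) follows from Eq. (B1) once $L$ is large. Indeed, $\psi_L=\psi$ on an arbitrarily large disc, and the error in Eq. (7) is uniformly small by Eq. (B2).

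We may now iterate Eq. (B3), at a cost $b$ per step. The profile $\psi_L$ is bounded, and every $\xi_0$ is obtained by a translation because $M$ is invertible. Hence

$$\lim_{t\to\infty}\frac{\kappa_t(M)}t\le(1+C\epsilon)V+\frac{C_\epsilon+b}T .$$

Letting first $T\to\infty$ and then $\epsilon\to0$ completes the proof. ∎

## REFERENCES

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. **56**, 889 (1986).

[2] Y.-C. Tsai and Y. Shapir, arXiv:cond-mat/9409089.

[3] J. Krug, Phys. Rev. Lett. **75**, 1795 (1995).

[4] L. Balents and M. P. A. Fisher, arXiv:cond-mat/9504082.

[5] L.-W. Chen, L. Balents, M. P. A. Fisher and M. C. Marchetti, arXiv:cond-mat/9605007.

[6] T. Nattermann and W. Renz, Phys. Rev. A **40**, 4675 (1989); J. Krug and T. Halpin-Healy, J. Phys. I (France) **3**, 2179 (1993).

[7] I. G. Szendro, J. M. López and M. A. Rodríguez, Phys. Rev. E **76**, 011603 (2007).

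[8] M. Bernard, J. L. Iguain, A. Kolton and A. Rosso, arXiv:2610.26356.

[9] R. Carmona and S. A. Molchanov, Probab. Theory Relat. Fields **102**, 433 (1995); J. Gärtner, W. König and S. A. Molchanov, *ibid.* **118**, 547 (2000).

[10] W. K. Burton, N. Cabrera and F. C. Frank, Philos. Trans. R. Soc. A **243**, 299 (1951).

[11] T. Ogiwara and K.-I. Nakamura, Publ. Res. Inst. Math. Sci. **39**, 767 (2003).

[12] J. J. Ramasco, J. M. López and M. A. Rodríguez, arXiv:cond-mat/0102406.

[13] D. G. Aronson and H. F. Weinberger, Adv. Math. **30**, 33 (1978).

[14] P. C. Fife and J. B. McLeod, Arch. Ration. Mech. Anal. **65**, 335 (1977).

[15] E. B. Davies and B. Simon, J. Funct. Anal. **59**, 335 (1984).

[16] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Ch. 2.

[17] D. G. Aronson and J. Serrin, Arch. Ration. Mech. Anal. **25**, 81 (1967).
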